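\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\RO}{\mathbb R\Omega}
\newcommand{\RN}{\mathbb R\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\sB}{\mathsf B}
\newcommand{\ost}{\omega_{\mathrm{st}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Deformation classes of real symplectic forms]{Infinitely many deformation classes of real symplectic forms on $S^2\times S^2$, and their homotopy groups}
\author{Claude}
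\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be the complex conjugation on the real ruled quadric $S^2\times S^2$. Smirnov found infinitely many non-isotopic monotone $\sigma$-anti-invariant symplectic forms. His forms can be joined to one another once the cohomology class is allowed to vary. We prove that the space of \emph{all} anti-invariant symplectic forms has infinitely many components, and that every homotopy group of every component contains a free abelian group of infinite rank. The examples exist in each symplectic cohomology class and are formally trivial. For a fixed class, the same holds on every real rational surface whose real locus is a torus.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that two cohomologous symplectic forms on a closed four-manifold change sign under the same involution. Can they be joined by a path of symplectic forms with this property, if nothing is required of the cohomology class along the way? We study this question, and its version for families, on the quadric.

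Let $\sigma$ be an involution of a closed four-manifold. A form $\omega$ is \emph{anti-invariant}, or \emph{real}, if $\sigma^*\omega=-\omega$. Write $\RO$ for the space of all anti-invariant symplectic forms and $\RO_\xi$ for the subspace of forms of class $\xi$. Write $\Omega_\xi$ for the space of all symplectic forms of class $\xi$, and $\RN$ for the space of anti-invariant non-degenerate $2$-forms, closed or not. Thus
\[
\Omega_\xi\supset\RO_\xi\subset\RO\subset\RN .
\]
Our main example is the real ruled quadric
\[
X=\cp^1(z)\times\cp^1(w),\qquad \sigma=\tau\times\tau,\qquad \tau(z)=\bar z^{-1},
\]
whose real locus is the torus $L=\{|z|=|w|=1\}$.

Smirnov \cite[Theorem 1]{Smi} proved that $\RO_\xi$ has infinitely many components when $\xi$ is the anti-canonical class of $X$. He distinguishes forms by the classes in $H_1(L;\zz)$ of the circles cut out on $L$ by real holomorphic spheres. His forms are all positive on the fibers of one ruling, and therefore lie in a single component of $\RO$ (see the proof of Lemma~\ref{lem:trans}). We prove the following.

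\begin{thm}\label{thm1}
Let $\omega$ be any anti-invariant symplectic form on $X$, and let $\xi=[\omega]$.
\begin{enumerate}
\item[(a)] There are forms $\omega_m\in\RO_\xi$, $m\in\zz$, no two of which lie in the same component of $\RO$. They coincide with $\omega$ near $L$, and they lie in the component of $\omega$ both in $\Omega_\xi$ and in $\RN$.
\item[(b)] For every $k\ge1$, the group $\pi_k(\RO_\xi,\omega)$ contains a free abelian subgroup of infinite rank which injects into $\pi_k(\RO,\omega)$ and maps trivially to $\pi_k(\Omega_\xi,\omega)$ and to $\pi_k(\RN,\omega)$.
\end{enumerate}
\end{thm}

In particular, the parametric $h$-principle for real symplectic forms on $X$ fails in every degree, and the failure is not inherited from ordinary symplectic forms.

The group $\Diff(X,\sigma)$ of diffeomorphisms commuting with $\sigma$ acts transitively on $\pi_0(\RO)$. The next statement is the analogue of infinite rank for this set.

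\begin{thm}\label{thm2}
Every finitely generated subgroup of $\pi_0\Diff(X,\sigma)$ has infinitely many orbits on $\pi_0(\RO)$. In particular, $\pi_0\Diff(X,\sigma)$ is not finitely generated.
\end{thm}

Let $X^{(n)}$ be the blow-up of $X$ at $n$ pairs of conjugate non-real points. Up to equivariant diffeomorphism, these surfaces and $X$ are all the real rational surfaces whose real locus is a torus, see \cite{DK}. For them we have a result in each fixed class.

\begin{thm}\label{thm3}
Theorem~\ref{thm1} holds for every anti-invariant symplectic form on $X^{(n)}$, $n\ge1$, with $\RO$ replaced by $\RO_\xi$. Thus every non-empty $\RO_\xi$ has infinitely many components, and every homotopy group of each of them contains a free abelian group of infinite rank.
\end{thm}

These results contrast with the work of Kharlamov and Shevchishin \cite{KS}, according to which a real rational symplectic four-manifold is determined by its involution up to deformation \emph{and diffeomorphism}. Without an involution, the first closed four-manifolds with disconnected $\Omega_\xi$ were the irrational ruled surfaces of Lin, Wu, Xie and Zhang \cite{LWXZ}, who also disproved the $h$-principle there. Lou and Zhang \cite{LZ} then treated $T^4$, where they embed the homotopy groups of $\Diff_\partial(S^1\times D^3)$ into those of $\Omega_\xi$. These manifolds have infinite fundamental group. Ours are simply connected, and we use $\pi_1(X\setminus L)\cong\zz$ instead.

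Several ideas below are borrowed. The use of Gromov's rulings in the real setting comes from \cite{Smi}, and the plan of moving a holomorphic curve by a barbell diffeomorphism comes from \cite{LWXZ}. Barbell diffeomorphisms are due to Budney and Gabai \cite{BG}. Our families are a variant of them built from Whitehead products, in the spirit of Watanabe's Borromean families \cite{Wa}. The quotient $X/\sigma$ is $S^4$, with $L$ an unknotted torus, and Kim, Nahm and Tatsuoka \cite{KNT} have already used barbells in the complement of this torus to produce knotted solid tori. Amalgams of groups of automorphisms of $S^2\times S^2$ appear in the work of Anjos and Granja \cite{AG}. The new ingredients are Lemma~\ref{lem:obstr}, an obstruction which survives a change of cohomology class, and the computation in Lemma~\ref{lem:constr}, which makes it effective in all degrees.

Two problems are left open. We do not know whether the examples of Theorem~\ref{thm3} remain non-trivial in $\RO$. Also, our method does not apply to the other three real structures on the quadric, where the complement of the real locus is simply connected. In particular, we do not improve the bound of two components in \cite[Theorem 2]{Smi}.

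\section{Proof of Theorem \ref{thm1}}\label{sec:1}
Put $A=[\cp^1\times\mathrm{pt}]$ and $B=[\mathrm{pt}\times\cp^1]$, and let $\F_A$, $\F_B$ be the rulings of $X$ by lines in these classes. Let $\ost=\omega_z+\omega_w$, where $\omega_z,\omega_w$ are the pull-backs of the round area form. We use the basis of $H_1(L;\zz)$ given by the circles $\{w=1\}$ and $\{z=1\}$, which meet at $p=(1,1)$.

An element of $\Diff(X,\sigma)$ that acts trivially on $H_2(X;\zz)$ acts trivially on $H_1(L;\zz_2)$. Indeed, $H_2(X,L;\zz_2)$ has a basis of four hemispheres. In this basis one sees that the boundary map to $H_1(L;\zz_2)$ and the doubling map to $H_2(X;\zz_2)$ are onto and have the same kernel.

Let $\D$ be the group of those $f\in\Diff(X,\sigma)$ which act trivially on $H_2(X;\zz)$, fix $p$, and act on $H_1(L;\zz)$ by a matrix with diagonal entries $\equiv1\pmod 4$. Any homologically trivial element of $\Diff(X,\sigma)$ is brought into $\D$ by precomposing it with exactly one of the maps
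\begin{equation}\label{eq:norm}
(z,w)\mapsto(uz^{\pm1},u'w^{\pm1}),\qquad |u|=|u'|=1,
\end{equation}
and these maps preserve both rulings. Let $\D_A,\D_B\subset\D$ be the subgroups preserving $\F_A$ and $\F_B$, respectively. The orientation-reversing involution
\[
I(z,w)=(z^{-1},\bar w)
\]
commutes with $\sigma$, fixes $p$, preserves both rulings, and acts on $H_1(L;\zz)$ by $-1$. So it normalizes $\D$, $\D_A$ and $\D_B$.

\begin{lem}\label{lem:groups}
The group $\D_A\cap\D_B$ is weakly contractible, and $\pi_j(\D_A)\cong\pi_j(\D_B)\cong\pi_{j+2}(S^2)$ for $j\ge0$. Suitable generators $T_A\in\pi_0(\D_A)$ and $T_B\in\pi_0(\D_B)$ act on $H_1(L;\zz)$ by
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
For both $\D_A$ and $\D_B$, conjugation by $I$ is the identity on $\pi_0$ and is $-1$ on $\pi_1$.
\end{lem}

\begin{proof}
Let $G=\Diff_+(S^2)$, let $G^\tau$ be the centralizer of $\tau$ in $G$, and let $G_1\subset G^\tau$ consist of the maps which fix $1$ and preserve the orientation of the equator. By Smale's theorem, $SO(3)\subset G$ is a homotopy equivalence. The proof by uniformization \cite{EE}, normalized at three points of the equator, is compatible with conjugation by $\tau$. Hence $O(2)\subset G^\tau$ is a homotopy equivalence too. It follows that $G_1$ is weakly contractible, and so is $\D_A\cap\D_B=G_1\times G_1$.

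The elements of $\D_A$ are the maps $(z,w)\mapsto(g_w(z),g'(w))$ with $g'\in G_1$, $g_w\in G$, $g_{\tau(w)}=\tau g_w\tau$ and $g_1\in G_1$. Up to weak equivalence we may forget $g'$ and allow $g_w$ to be merely continuous in $w$. Restricting to the disc $D=\{|w|\le1\}$, we obtain the space of maps $(D,\partial D,1)\to(G,G^\tau,G_1)$. By the previous paragraph, the target may be replaced by $(SO(3),SO(2),\id)$. Therefore
\[
\pi_j(\D_A)\cong\pi_{j+2}(SO(3),SO(2))\cong\pi_{j+2}(S^2),
\]
the last isomorphism being induced by $g\mapsto u$, where $u(w)=g_w(0)$. The boundary map $\pi_2(SO(3),SO(2))\to\pi_1(SO(2))=\zz$ is injective with image $2\zz$. This gives the matrix of $T_A$.

Conjugation by $I$ replaces $g_w(z)$ by $1/g_{\bar w}(1/z)$. Rotations commute with the antipodal map $z\mapsto-1/\bar z$, so $u(w)$ is replaced by $-\overline{u(\bar w)}$. Thus $u$ is composed with a reflection of the source and a reflection of the target. The former acts by $-1$ on both $\pi_2(S^2)$ and $\pi_3(S^2)$. The latter acts by $-1$ on $\pi_2(S^2)$ and by $+1$ on $\pi_3(S^2)$. This proves the last claim for $\D_A$.

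Exchanging $z$ and $w$ takes $\D_A$ to $\D_B$ and $I$ to $I\sigma$. Since $\sigma$ commutes with $\D$, the claims for $\D_B$ follow.
\end{proof}

We use the following standard result. For product forms see \cite[2.4.A$_1$]{Gr} and \cite{AM}. Every symplectic form on $S^2\times S^2$ is diffeomorphic to a product form \cite{LM,LL}.

\begin{thm}[Gromov, McDuff]\label{thm:gromov}
Let $\omega$ be a symplectic form on $X$ with $0<\omega(A)\le\omega(B)$, and let $J$ be $\omega$-compatible. The $J$-holomorphic spheres in class $A$ are the fibers of a smooth fibration $\F_A^J$ of $X$ over a sphere, which depends smoothly on $J$. If $\omega(A)=\omega(B)$, there is likewise a fibration $\F_B^J$, and each fiber of $\F_A^J$ meets each fiber of $\F_B^J$ transversally at one point.
\end{thm}

For $\omega\in\RO$, call a compatible $J$ \emph{real} if $\sigma$ is $J$-anti-holomorphic. Real structures form a non-empty contractible space \cite[Proposition 1.1]{We}. They are obtained from invariant metrics by polar decomposition, so they can be chosen, and extended, in families.

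\begin{lem}\label{lem:straight}
In Theorem~\ref{thm:gromov}, suppose that $\omega$ and $J$ are real. Then some $\varphi\in\D$ takes $\F_A$ to $\F_A^J$. If $\omega(A)=\omega(B)$, one can also arrange that $\varphi$ takes $\F_B$ to $\F_B^J$. If $(\omega,J)$ depends smoothly on parameters, then locally so does $\varphi$.
\end{lem}

\begin{proof}
The involution $\sigma$ permutes the fibers of $\F_A^J$ and reverses their orientations. It therefore induces an orientation-reversing involution of the base, which has fixed points because $L\neq\emptyset$. Identify the base with $(\cp^1,\tau)$, respecting orientations. If both fibrations exist, the two projections give an equivariant homologically trivial diffeomorphism $X\to\cp^1\times\cp^1$. We invert it and correct it by \eqref{eq:norm}.

In general, regard $\F_A^J$ as a bundle of Riemann spheres. On each fiber over the equator, $\sigma$ is an anti-holomorphic involution. Its conjugacy type is locally constant, and hence is that of $\tau$. The fixed circles sweep out the torus $L$, so they can be oriented coherently. Over the equator the structure group thus reduces to the connected group $PSL_2(\rr)$. Hence the bundle is equivariantly trivial over the equator, and then over a neighborhood of it. The map $\pi_1PSL_2(\rr)\to\pi_1PSL_2(\cc)$ is onto, so this trivialization can be chosen to extend over one hemisphere. Extend it to the other by symmetry. The resulting equivariant diffeomorphism preserves $A$ and the orientation, hence also $B$. Again we correct it by \eqref{eq:norm}.

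For the last claim, apply Ehresmann's lemma, with $\sigma$-invariant lifts of vector fields, first to the family of bases and then to the family of fibrations. When both fibrations exist, it is enough to treat the two families of bases.
\end{proof}

The next lemma is a special case of the results of \cite{KS}. We give the short proof, which uses Thurston's trick.

\begin{lem}\label{lem:trans}
The group $\Diff(X,\sigma)$ acts transitively on $\pi_0(\RO)$.
\end{lem}

\begin{proof}
Let $\omega\in\RO$. We have $2\omega(A)\omega(B)=\int\omega^2\ne0$. Using $\tau\times\id$, $\id\times\tau$ and the exchange of factors, we arrange that $0<\omega(A)\le\omega(B)$. By Lemma~\ref{lem:straight} we may also assume that $\omega$ is positive on the fibers of $\F_A$, that is, $\omega\wedge\omega_w>0$. Then $\omega+K\omega_w$ and $\ost+K\omega_w$ are symplectic for all $K\ge0$. For large $K$, so is every form on the segment between them.
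\end{proof}

It therefore suffices to prove Theorem~\ref{thm1} for $\omega$ in the component of $\ost$ in $\RO$. On this component $\omega(A)$ and $\omega(B)$ are positive. Here is the obstruction we shall use.

\begin{lem}\label{lem:obstr}
Suppose that the map $f\mapsto f_*\ost$ sends $\alpha\in\pi_k(\D)$ to the trivial element of $\pi_k(\RO,\ost)$.
\begin{enumerate}
\item[(a)] If $k=0$, then $\alpha$ lies in the subgroup generated by $T_A$ and $T_B$. If, moreover, $\alpha$ acts trivially on $H_1(L;\zz)$, then $\alpha$ is trivial.
\item[(b)] If $k\ge1$, then $I\alpha I-(-1)^k\alpha$ has finite order in $\pi_k(\D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\K=\sB\D_A\vee\sB\D_B$, where $\sB$ is a functorial classifying space. We first show that $\alpha$ lies in the image of
\begin{equation}\label{eq:K}
\pi_{k+1}(\K)\to\pi_{k+1}(\sB\D)=\pi_k(\D).
\end{equation}

Represent $\alpha$ by a smooth family $f\colon(S^k,s_0)\to(\D,\id)$. Use $f$ as a clutching function to form a bundle over $S^{k+1}$ with fibers $X_y\cong X$ and $X_{s_0}=X$. Let $\mathcal P$ be the associated principal $\D$-bundle, whose points are identifications $X\to X_y$. Over one hemisphere take the constant form $\ost$, and over the other take a null-homotopy of $f_*\ost$. We obtain a smooth family of real symplectic forms $\omega_y$ on the fibers.

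Put $\delta(y)=\omega_y(B)-\omega_y(A)$. A partition of unity gives closed anti-invariant forms $\eta_y$ on the fibers with $\eta_y(A)=0$ and $\eta_y(B)=1$. Add $\varepsilon(y)\eta_y$ to $\omega_y$, where $\varepsilon$ is a small generic function vanishing at $s_0$. Then $0$ is a regular value of $\delta$. Set
\[
Z_A=\{\delta\ge0\},\qquad Z_B=\{\delta\le0\},\qquad Z_0=Z_A\cap Z_B\ni s_0 .
\]
Choose real compatible structures $J_y$, with $J_{s_0}$ standard.

By Lemma~\ref{lem:straight}, the identifications taking $\F_A$ to $\F_A^{J_y}$ form a principal $\D_A$-subbundle $\mathcal P_A$ of $\mathcal P$ over $Z_A$. Similarly we get $\mathcal P_B$ over $Z_B$. Over $Z_0$, the intersection $\mathcal P_A\cap\mathcal P_B$ is a principal $(\D_A\cap\D_B)$-bundle. By Lemma~\ref{lem:groups} it has a section, equal to the identity at $s_0$. This section trivializes $\mathcal P_A$ and $\mathcal P_B$ over $Z_0$. With these trivializations they are classified by maps
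\[
(Z_A,Z_0)\to(\sB\D_A,*),\qquad (Z_B,Z_0)\to(\sB\D_B,*).
\]
The two maps combine into a based map $S^{k+1}\to\K$. As the two trivializations agree in $\mathcal P$, the composite $S^{k+1}\to\sB\D$ classifies $\mathcal P$ with its trivialization at $s_0$. So $\alpha$ is in the image of \eqref{eq:K}.

The group $\pi_1(\K)$ is free on $T_A$ and $T_B$. The two matrices of Lemma~\ref{lem:groups} generate a free group (Sanov's theorem), so $\pi_1(\K)$ acts faithfully on $H_1(L;\zz)$. This proves (a).

The universal cover of $\K$ consists of copies of the universal covers of $\sB\D_A$ and $\sB\D_B$, attached at points in the pattern of a tree. It is homotopy equivalent to their wedge. By Lemma~\ref{lem:groups}, the only non-zero rational homotopy group of each copy is the second. The rational homotopy Lie algebra of a wedge of simply connected spaces is the free product of those of the summands \cite[\S24]{FHT}; by compactness, only finite wedges are needed. Hence $\pi_{k+1}(\K)\otimes\qq$ is spanned by iterated Whitehead products of $k$ elements of $\pi_2(\K)$.

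Conjugation by $I$ induces a based self-map of $\K$. It is the identity on $\pi_1(\K)$. It is $-1$ on $\pi_2(\sB\D_A)$ and $\pi_2(\sB\D_B)$, which generate $\pi_2(\K)$ as a $\pi_1(\K)$-module. So it is $-1$ on $\pi_2(\K)$ and $(-1)^k$ on $\pi_{k+1}(\K)\otimes\qq$. Since \eqref{eq:K} commutes with conjugation by $I$, part (b) follows.
\end{proof}

\medskip
To apply Lemma~\ref{lem:obstr} we need an invariant of families of equivariant diffeomorphisms. It comes from the universal cover $W$ of $X\setminus L$.

The two height functions map $X$ onto a square. The torus $L$ is the preimage of the center, and $\sigma$ covers the half-turn. Radial projection lifts to an equivariant deformation retraction of $X\setminus L$ onto the cycle of four lines
\[
\{w=0\},\quad\{z=0\},\quad\{w=\infty\},\quad\{z=\infty\}.
\]
So $W$ retracts onto an infinite chain of spheres $S_j$, $j\in\zz$, where $S_0$ covers $\{w=0\}$. With the complex orientations, $S_j\cdot S_{j+1}=1$, and all other intersection numbers vanish. Let $t$ be the lift of $\sigma$ with $t[S_j]=-[S_{j+2}]$. Put $\Lambda=\zz[t^{\pm1}]$ and $H=H_2(W;\zz)$. We have shown:

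\smallskip
\begin{itemize}
\item[$(*)$] The group $\pi_1(X\setminus L)\cong\zz$ is generated by a meridian of $L$, which acts on $W$ as $t^2$. The space $W$ is homotopy equivalent to a wedge of $2$-spheres, and $H$ is a free $\Lambda$-module.
\end{itemize}
\smallskip

\noindent A basis of $H$ is $a=[S_0]$, $b=[S_1]$. The pairing $\lambda(x,y)=\sum_j(x\cdot t^jy)\,t^j$ is $\Lambda$-linear in $x$ and conjugate-linear in $y$, where $\bar t=t^{-1}$. We have
\begin{equation}\label{eq:lambda}
\lambda(a,a)=\lambda(b,b)=0,\qquad\lambda(b,a)=1-t,\qquad\lambda(a,b)=1-t^{-1}.
\end{equation}
From here to the end of the proof of Lemma~\ref{lem:constr} we use only $(*)$ and the connectedness of $L$. This will matter in Section~\ref{sec:3}.

Fix $k\ge0$ and put $r=k+1$. Let $Y$ be homotopy equivalent to a wedge of $2$-spheres. The homology of its loop space is the tensor algebra on $H_2(Y)$, placed in degree one \cite{BS}. The Hurewicz map of the loop space is therefore a natural homomorphism
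\[
\chi\colon\pi_{k+2}(Y)\to H_2(Y)^{\otimes r}.
\]
Up to sign, it takes Whitehead products to graded commutators \cite{Sam}.

Suppose that $g_s$, $s\in[0,1]^k$, are self-maps of $Y$, equal to the identity for $s\in\partial[0,1]^k$. Suppose that $c\colon D^2\to Y$ is a disc whose boundary is fixed pointwise by all $g_s$. The maps $(s,x)\mapsto g_s(c(x))$ and $(s,x)\mapsto c(x)$ agree on the boundary of $[0,1]^k\times D^2$, so their difference is an element of $\pi_{k+2}(Y)$. We call its image under $\chi$ the \emph{variation} of $c$. If $c$ is moved only on several disjoint subdiscs, its variation is the sum of theirs.

Let $\G\subset\Diff(X,\sigma)$ consist of the maps that are the identity near $L$; compact families in $\G$ are understood to fix a common neighborhood of $L$. The preimage in $W$ of a punctured tubular neighborhood of $L$ is connected. So $f\in\G$ has a unique lift $\tilde f$ which is the identity there, and $\tilde f$ commutes with $t$. Represent $c\in H=\pi_2(W)$ by a disc whose boundary goes to a point of this preimage. For $\alpha\in\pi_k(\G)$, let
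\[
V(\alpha,c)\in H^{\otimes r}
\]
be the variation of $c$ under the lifted family. For $k\ge1$ it is additive in $\alpha$. For $k=0$ we have $V([f],c)=\tilde f_*c-c$.

\begin{lem}\label{lem:vanish}
Let $k\ge1$, let $f\colon S^k\to\G$ represent $\alpha$, and let $c$ be the class of a lift of a sphere $C\colon S^2\to X\setminus L$. Suppose that the map
\[
S^k\times S^2\to X\setminus L,\qquad(s,x)\mapsto f_s(C(x)),
\]
extends over an $S^2$-bundle over $D^{k+1}$ whose restriction to $S^k$ is $S^k\times S^2$. Then $V(\alpha,c)$ maps to zero in $\big((H\otimes\qq)/\qq c\big)^{\otimes r}$.
\end{lem}

\begin{proof}
The quotient $H/(H\cap\qq c)$ is free abelian. By $(*)$, the quotient map is induced by a map $q$ from $W$ to a wedge of $2$-spheres $Y$. Let $\Phi\colon S^k\times S^2\to W$ be the lifted family of spheres. It extends over the bundle, whose total space is homotopy equivalent to one fiber. As $q_*c=0$, the map $q\Phi$ is null-homotopic.

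On the other hand, $\Phi$ is obtained from the constant family by adding the difference class $d\in\pi_{k+2}(W)$ on the top cell. So $q\Phi$ is homotopic to the collapse $S^k\times S^2\to S^{k+2}$ followed by $q_*d$. The attaching map of the top cell of $S^k\times S^2$ has null-homotopic suspension. The Puppe sequence then gives $q_*d=0$. Now apply $\chi$.
\end{proof}

Call a subset of $X$ \emph{free} if it is disjoint from its image under $\sigma$. Call $F\in H$ \emph{admissible} if it is the class of a lift of a free embedded sphere with trivial normal bundle. Then $\lambda(F,F)=0$. The class $(1-t^2)F$ is admissible as well: tube together two oppositely oriented parallel copies of the sphere along a generic arc going once around $L$. Moreover, $(1-t^2)F$ maps to zero in $H_2(X;\zz)$.

For admissible $F\ne0$ we identify
\[
(\Lambda F)^{\otimes r}=\zz[t_1^{\pm1},\dots,t_r^{\pm1}],\qquad t^{j_1}F\otimes\dots\otimes t^{j_r}F=t_1^{j_1}\cdots t_r^{j_r}.
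\]
Here $t$ acts as multiplication by $t_1\cdots t_r$. If $\lambda(c,F)\neq0$, then $\Lambda F\cap\qq c=0$. Since Laurent polynomials form a domain, we get:
\begin{equation}\label{eq:inj}
\text{if $\lambda(c,F)\ne0$ and $0\ne R\in(\Lambda F)^{\otimes r}$, then $\lambda(c,F)R\neq0$ in $\big((H\otimes\qq)/\qq c\big)^{\otimes r}$.}
\end{equation}
For a Laurent polynomial $v$ put $v_N=v(t_1^N,\dots,t_r^N)$ and $\bar v=v_{-1}$. Looking at an exponent vector of maximal length, we see that
\begin{equation}\label{eq:indep}
\text{if $v$ is not constant, then the $v_N-v_0$, $N\ge1$, are linearly independent.}
\end{equation}

We can now list the properties of the families we need, and construct them.

\begin{lem}\label{lem:constr}
Let $F\ne0$ be an admissible class that maps to zero in $H_2(X;\zz)$. There are classes $\alpha_N\in\pi_k(\G)$, $N\ge1$, and a Laurent polynomial $v$ such that:
\begin{enumerate}
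\item $\alpha_N$ is trivial in $\pi_k\Diff(X)$;
\item $V(\alpha_N,c)=\lambda(c,F)\,(v_N-v_0)$ for all $c\in H$;
\item $v$ is not constant, and if $k\ge1$, neither is $v+\bar v$;
\item if $k=0$, then $\alpha_N$ preserves every component of $\RN$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The model.} Let $P$ be a $3$-ball with the interiors of disjoint balls $D_0,\dots,D_r$ removed, and let $x_i=[\partial D_i]$. Join the outer boundary to the spheres $\partial D_i$ by disjoint straight segments $\ell_i$. The manifold $U=P\times[0,1]$ is a boundary connected sum of $r+1$ copies of $S^2\times D^2$. Their cores represent the classes $x_i$, and the discs $\Delta_i=\ell_i\times[0,1]$ are their normal discs.

Let $P'=P\cup D_0$. Represent the Whitehead product
\[
\mu=[x_1,[x_2,\dots,[x_{r-1},x_r]\dots]]\in\pi_{k+2}(P')
\]
by a map of $D^{k+2}$ sending the boundary to the center of $D_0$; for $k=0$ we mean $\mu=x_1$. Translate $D_0$ along this map, shrinking it where necessary. We get a family of embeddings $D_0\to P'$ which is the inclusion over $\partial D^{k+2}$. Isotopy extension gives diffeomorphisms $\Psi_y$ of $P'$, $y\in D^{k+2}$, fixed near $\partial P'$ and equal to the identity at one boundary value of $y$. Their restrictions to $P$, for $y\in\partial D^{k+2}$, define a class in $\pi_{k+1}\Diff_\partial(P)$. Represent it by $\psi\colon[0,1]^{k+1}\to\Diff_\partial(P)$, equal to the identity near the boundary of the cube. Define diffeomorphisms of $U$, fixed near $\partial U$, by
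\[
\beta_s(x,y)=(\psi_{(s,y)}(x),y),\qquad s\in[0,1]^k,\quad(x,y)\in P\times[0,1].
\]
For $k=0$ this is the barbell map of \cite{BG}.

Write the variation of $\Delta_i$ under $\beta$ as
\[
u_i=\sum_{j_1,\dots,j_r=0}^r n^i_{j_1\dots j_r}\;x_{j_1}\otimes\dots\otimes x_{j_r}.
\]
We need to know only one coefficient:
\begin{equation}\label{eq:coef}
n^0_{1\,2\dots r}\ne0 .
\end{equation}
To see this, prolong $\ell_0$ to the center of $D_0$. The paths $\Psi_y(\ell_0)$ lift our representative of $\mu$ to the path fibration of $P'$. So the sphere of paths obtained for $y\in\partial D^{k+2}$ is adjoint to $\pm\mu$. Hence $u_0$ becomes $\pm\chi(\mu)$ on setting $x_0=0$. In the iterated commutator $\chi(\mu)$, the term $x_1\otimes\dots\otimes x_r$ has coefficient $\pm1$. This proves \eqref{eq:coef}.

If $k=0$, we now replace $\beta$ by $\beta^{12}$. This multiplies each $u_i$ by $12$ and preserves \eqref{eq:coef}.

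\emph{The embeddings.} Take $r+1$ parallel copies of a free sphere representing $F$. Inside a thin tubular neighborhood of that sphere, join the zeroth copy to the others by disjoint arcs. A regular neighborhood of this union is the image of an embedding $\iota_0\colon U\to X$, and it is free. Orient $U$ by $\iota_0$. Orient the $x_i$ so that they correspond to $+F$, and the $\Delta_i$ so that $\Delta_i\cdot x_i=1$. These choices affect only the signs of the coefficients above.

Put $m_i=2^{i+1}$. For $N\ge1$, alter the $i$-th arc by a detour which runs to a point near $L$, goes $N(m_i-m_0)/2$ times around a small meridian, and returns the same way. By general position, the spheres and the new arcs form an embedded free set. A small meridian bounds a disc missing the spheres. So the new arcs are homotopic to the old ones in the complement of the spheres in $X$, and hence isotopic to them, the dimension being four. Shrink $\iota_0$ into a thin neighborhood of the spheres and arcs, and then apply the ambient isotopy. We obtain an embedding $\iota_N\colon U\to X$ with free image, isotopic to $\iota_0$ in $X$. For each $N\ge0$ there is a lift $\tilde\iota_N\colon U\to W$ with
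\[
\tilde\iota_{N*}x_i=t^{Nm_i}F .
\]

Let $\beta^{(N)}\in\pi_k(\G)$ be the family that acts as $\beta$ on $\iota_N(U)$ and on $\sigma\iota_N(U)$, and as the identity elsewhere. Put $\alpha_N=\beta^{(N)}(\beta^{(0)})^{-1}$. In $\Diff(X)$, the family $\beta^{(N)}$ is a product of two factors, implanted along $\iota_N$ and $\sigma\iota_N$. Each is homotopic to the corresponding factor of $\beta^{(0)}$. This proves (1).

\emph{The variation.} The lift of $\beta^{(N)}$ acts as $\beta$ on each of the disjoint sets $t^j\tilde\iota_N(U)$, $j\in\zz$. Cutting $U$ along the discs $\Delta_i$ leaves a $4$-ball. So any $c\in H$ is represented by a sphere which enters these sets only along finitely many subdiscs, each mapped onto some $t^j\tilde\iota_N(\Delta_i)$. For given $i$ and $j$, the signed number of these subdiscs is $c\cdot t^{j+Nm_i}F$. Therefore
\[
V(\beta^{(N)},c)=\sum_{i,j}(c\cdot t^{j+Nm_i}F)\,t^j\tilde\iota_{N*}u_i
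=\lambda(c,F)\sum_it^{-Nm_i}\tilde\iota_{N*}u_i=\lambda(c,F)\,v_N,
\]
where
\begin{equation}\label{eq:v}
v=\sum_{i=0}^r\ \sum_{j_1,\dots,j_r=0}^r n^i_{j_1\dots j_r}\;t_1^{m_{j_1}-m_i}\cdots t_r^{m_{j_r}-m_i}.
\end{equation}
For $k\ge1$, (2) follows by additivity. For $k=0$ it follows because $\lambda(F,F)=0$: composing maps of the form $c\mapsto c+\lambda(c,F)R$, with $R\in\Lambda F$, amounts to adding the elements $R$.

The differences $m_j-m_i$, for ordered pairs $j\neq i$, are non-zero and pairwise distinct. So the monomial $t_1^{m_1-m_0}\cdots t_r^{m_r-m_0}$ arises from just one term of \eqref{eq:v}, and its coefficient is non-zero by \eqref{eq:coef}. If $r\ge2$, the inverse monomial does not occur in $v$: its exponent of $t_1$ would force $i=1$, and its exponent of $t_2$ would force $i=2$. This proves (3).

\emph{Non-degenerate forms.} Let $k=0$ and $\eta\in\RN$. The first Chern class of $\iota_N^*\eta$ vanishes, because $F$ is null-homologous in $X$. As $U$ is homotopy equivalent to a wedge of $2$-spheres, $\iota_N^*\eta$ admits a global symplectic frame $e$. Homotopy classes of frames equal to $e$ near $\partial U$ correspond to based homotopy classes of maps $U/\partial U\to SO(4)$. Up to homotopy, $U/\partial U$ is a wedge of $2$-spheres with one $4$-cell attached. Since $\pi_2SO(4)=0$ and $\pi_4SO(4)=\zz_2\oplus\zz_2$, there are at most four such classes. The barbell map permutes them, so its twelfth power $\beta$ fixes them.

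A frame determines a non-degenerate $2$-form, namely the one for which it is symplectic. A homotopy from $e$ to $\beta_*e$ thus gives a path of non-degenerate forms on $\iota_N(U)$, constant near the boundary. Extending it anti-invariantly, we join $\eta$ to $\beta^{(N)}_*\eta$ in $\RN$. This proves (4).
\end{proof}

\medskip
We now finish the proof of Theorem~\ref{thm1}. Apply Lemma~\ref{lem:constr} to $F=(1-t^2)a$. By \eqref{eq:lambda}, $\lambda(b,F)\ne0$. By (1), the families $\alpha_N$ lie in $\D$. Recall that $\omega$ is joined to $\ost$ in $\RO$, so the maps $f\mapsto f_*\omega$ and $f\mapsto f_*\ost$ from $\D$ to $\RO$ are homotopic.

Let $k=0$, let $f$ represent $\alpha_1$, and put $\omega_m=f^m_*\omega$. These forms equal $\omega$ near $L$. By (1) and (4) they are joined to $\omega$ in $\Omega_\xi$ and in $\RN$. Suppose that two of them lie in one component of $\RO$. Then $f^m$ preserves the component of $\ost$ for some $m\ne0$. Since $f$ is the identity on $L$, Lemma~\ref{lem:obstr}(a) shows that $f^m$ is equivariantly isotopic to the identity. So $\tilde f^m$ acts on $H$ as a power of $t$. By (2) it fixes $F$, so it acts trivially. But
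\[
\tilde f^m_*b-b=m\,\lambda(b,F)(v_1-v_0)\ne0 .
\]
This contradiction proves part (a).

Let $k\ge1$. The involution $I$ reverses the meridian of $L$. It preserves the line $\{w=0\}$ with its orientation and has a fixed point on it. So it has a lift $I'$ which is an involution and satisfies $I'a=a$ and $I't=t^{-1}I'$. The lift $\tilde I=t^2I'$ is again an involution, and $\tilde IF=-F$. Since $\tilde I$ reverses the orientation of $W$,
\[
\tilde Ic\cdot t^jF=-\,c\cdot\tilde It^jF=c\cdot t^{-j}F,
\qquad\text{that is,}\qquad\lambda(\tilde Ic,F)=\overline{\lambda(c,F)} .
\]
On $(\Lambda F)^{\otimes r}$ it acts by $R\mapsto(-1)^r\bar R$.

Take a finite sum $\alpha=\sum n_N\alpha_N$ with integer coefficients, not all zero, and put $R=\sum n_N(v_N-v_0)$. Then
\[
V(I\alpha I,b)=\tilde I\,V(\alpha,\tilde Ib)=(-1)^r\lambda(b,F)\bar R,
\]
and so
\begin{equation}\label{eq:final}
V\big(I\alpha I-(-1)^k\alpha,\;b\big)=(-1)^{k+1}\lambda(b,F)\,(R+\bar R).
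\end{equation}
By (3) and \eqref{eq:indep}, applied to $v+\bar v$, we have $R+\bar R\ne0$. Suppose that $\alpha$ had trivial image in $\pi_k(\RO,\omega)$. By Lemma~\ref{lem:obstr}(b), a non-zero multiple of $I\alpha I-(-1)^k\alpha$ would be null-homotopic in $\D$. Elements of $\D$ preserve $X\setminus L$, so Lemma~\ref{lem:vanish} would apply to this multiple and to $c=b$, with the trivial bundle. This contradicts \eqref{eq:final} and \eqref{eq:inj}. Hence the images of the $\alpha_N$ form a basis of a free abelian subgroup $\Pi\subset\pi_k(\RO_\xi,\omega)$ which injects into $\pi_k(\RO,\omega)$. By (1), $\Pi$ maps trivially to $\pi_k(\Omega_\xi,\omega)$.

It remains to consider $\RN$. This is the space of equivariant sections of a bundle over $X$. The components of its fiber are homotopy equivalent to $S^2$. Over $L$, the components of the fixed part of the fiber are homotopy equivalent to $S^1$. Take an equivariant triangulation of $X$ and add one orbit of simplices at a time. Up to weak equivalence, this presents $\RN$ as a finite tower of fibrations. The homotopy groups of their fibers are homotopy groups of $S^2$ or $S^1$, so $\pi_k(\RN,\omega)$ is polycyclic. The image of $\Pi$ in it is therefore finitely generated. The kernel of $\Pi\to\pi_k(\RN,\omega)$ is the subgroup required in part (b). \qed

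\section{Proof of Theorem \ref{thm2}}
Let $\Gamma$ be the image of $\pi_0(\D)$ in $\pi_0\Diff(X,\sigma)$. It has finite index, by \eqref{eq:norm} and because diffeomorphisms act on $H_2(X;\zz)$ through a finite group.

\begin{lem}\label{lem:infgen}
The group $\Gamma$ is not finitely generated.
\end{lem}

\begin{proof}
A map $f\in\D$ acts on $H_1(L;\zz)$ with determinant $\equiv1\pmod4$, so it preserves the orientations of both $X$ and $L$. Hence it preserves the meridian, its lifts to $W$ commute with $t$, and they are isometries of $\lambda$.

Adjoin $\zeta$ with $\zeta^2=t$ and $\bar\zeta=\zeta^{-1}$. By \eqref{eq:lambda}, the matrix of $\lambda$ in the basis $a,\zeta^{-1}b$ is
\[
(\zeta-\zeta^{-1})Q,\qquad Q=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrix $M$ of a lift of $f$ thus satisfies $M^TQ\bar M=Q$. Every $2\times2$ matrix satisfies $M^TQM=(\det M)Q$, so $M=(\det M)\bar M$. The determinant is a unit $\pm t^j$ of $\Lambda$, and setting $\zeta=1$ shows that the sign is $+$. The matrix $\zeta^{-j}M$ is therefore invariant under $\zeta\mapsto\zeta^{-1}$, has determinant $1$, and does not depend on the lift. We obtain a homomorphism
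\[
\rho\colon\Gamma\to SL_2(\zz[x]),\qquad x=\zeta+\zeta^{-1}.
\]
Consider the classes $\alpha_N$ of Lemma~\ref{lem:constr} for $k=0$ and $F=(1-t^2)a$. The matrices $\rho(\alpha_N)$ are upper unitriangular. By \eqref{eq:indep}, their upper right entries are linearly independent, and so have unbounded degree in $x$.

Let $\mathcal T\subset GL_2(\qq[x])$ be the upper triangular subgroup. Let $\mathcal T_d\subset\mathcal T$ consist of the matrices whose upper right entry has degree at most $d$. Nagao's theorem \cite[II.1.6]{Se} states that
\[
GL_2(\qq[x])=GL_2(\qq)*_{\mathcal T_0}\mathcal T .
\]
So every finitely generated subgroup lies in $\langle GL_2(\qq),\mathcal T_d\rangle$ for some $d$. By the normal form in an amalgam, this group meets $\mathcal T$ exactly in $\mathcal T_d$. It cannot contain all the $\rho(\alpha_N)$.
\end{proof}

Suppose now that a finitely generated subgroup $\Gamma'\subset\pi_0\Diff(X,\sigma)$ has finitely many orbits on $\pi_0(\RO)$. Passing to a subgroup of finite index, we may assume that $\Gamma'\subset\Gamma$. The $\Gamma$-orbit of the component of $\ost$ is a finite union of $\Gamma'$-orbits. So $\Gamma$ is generated by $\Gamma'$, finitely many further elements, and the stabilizer of that component. By Lemma~\ref{lem:obstr}(a), the stabilizer lies in the subgroup generated by $T_A$ and $T_B$. Thus $\Gamma$ is finitely generated, contrary to Lemma~\ref{lem:infgen}. The last assertion of the theorem follows from Lemma~\ref{lem:trans}. \qed

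\section{Proof of Theorem \ref{thm3}}\label{sec:3}
On $X^{(n)}$ we replace the rulings by a single exceptional sphere. Fix an anti-invariant symplectic form $\omega$. For $x\in H_2(X^{(n)};\zz)$ write $\bar x=-\sigma_*x$. A class is \emph{exceptional} if it is represented by an embedded symplectic sphere of square $-1$. If $E$ is exceptional, then so is $\bar E$, and the two have the same area. Distinct exceptional classes intersect non-negatively.

Put $l=2n+1\ge3$, so that $X^{(n)}\cong\cp^2\#\,l\,\overline{\cp}{}^2$. We identify homology with cohomology and use two known facts.

\begin{enumerate}
\item[(i)] The form $\omega$ is diffeomorphic to a blow-up form with reduced class (\cite{LL}, \cite[Sections 2 and 3]{KK}). That is, there is an orthogonal basis $h,e_1,\dots,e_l$ with $h^2=1$, in which the classes $e_i$ and $h-e_i-e_j$ ($i\ne j$) are exceptional, and
\[
c_1=3h-\sum e_i,\qquad[\omega]=\nu h-\sum\delta_ie_i,
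\]
where $\delta_1\ge\dots\ge\delta_l>0$ and $\nu\ge\delta_1+\delta_2+\delta_3$. The class $e_l$ has minimal area among exceptional classes.
\item[(ii)] For every $\omega$-tame $J$, every exceptional class of minimal area is represented by an embedded $J$-holomorphic sphere (Pinsonnault \cite[Lemma 1.2]{Pi}). The sphere is unique by positivity of intersections, and it varies smoothly with $J$ by automatic transversality.
\end{enumerate}

\begin{lem}\label{lem:E}
There is an exceptional class $E$ of minimal area with $E\cdot\bar E=0$.
\end{lem}

\begin{proof}
The function $x\mapsto x\cdot\bar x$ is additive modulo $2$. It vanishes on $A$, $B$ and the $2n$ exceptional divisors of $X^{(n)}\to X$. So it takes only even values. For exceptional $E$ it follows that $E\neq\bar E$ and $E\cdot\bar E\in\{0,2,4,\dots\}$. If $e_l\cdot\bar e_l=0$ we are done, so assume that $e_l\cdot\bar e_l\ge2$.

Put $g_0=h$, $g_1=h-e_1$, $g_2=2h-e_1-e_2$, and $g_j=c_1+e_{j+1}+\dots+e_l$ for $3\le j<l$. Then
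\begin{equation}\label{eq:cone}
[\omega]-\delta_lc_1=(\nu-\delta_1-\delta_2-\delta_3)\,g_0+\sum_{j=1}^{l-1}(\delta_j-\delta_{j+1})\,g_j ,
\end{equation}
and all coefficients are non-negative. The classes $e_i$ and $h-e_i-e_j$ have intersection at most $1$ with $e_l$. So $\bar e_l$ differs from all of them and meets them non-negatively. Writing $h-e_i=(h-e_i-e_l)+e_l$ for $i=1,2$, and using $c_1\cdot\bar e_l=1$, we find that $g_j\cdot\bar e_l>0$ for every $j$. The left-hand side of \eqref{eq:cone} vanishes on $\bar e_l$. Hence all coefficients vanish, and $[\omega]=\delta_lc_1$.

Now all exceptional classes have the same area. Also $c_1^2=8-2n$ is positive, hence at least $2$. Let $E$ be exceptional with $E\cdot\bar E\ge2$. Then $(E+\bar E)^2\ge2$ and $c_1\cdot(E+\bar E)=2$. Since $b^+=1$, the reverse Cauchy--Schwarz inequality gives
\[
c_1^2\,(E+\bar E)^2\le\big(c_1\cdot(E+\bar E)\big)^2=4 .
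\]
Equality must hold, so $E+\bar E\in\qq c_1$. Exceptional classes span homology. If they all had $E\cdot\bar E\ge2$, we would get $x+\bar x\in\qq c_1$ for all $x$. This is impossible, because $\bar A=A$ and $\bar B=B$.
\end{proof}

Fix such a class $E$. By Moser's theorem, it is exceptional and of minimal area for every form in the component of $\omega$ in $\RO_\xi$. For any such form and any real compatible $J$, let $C_J$ be the $J$-sphere in class $E$. Then $\sigma(C_J)$ is a different $J$-sphere, in class $\bar E$. It is disjoint from $C_J$ since $E\cdot\bar E=0$. In particular, $C_J$ misses $L$.

The equivariant diffeomorphism type of $X^{(n)}$ does not depend on the position of the centers $p_i,\sigma(p_i)$ of the blow-up. We place them so that $|z|,|w|\notin\{0,1,\infty\}$. The universal cover of $X^{(n)}\setminus L$ is the blow-up of $W$ at all preimages of the centers. It satisfies $(*)$, and its second homology is the $\lambda$-orthogonal sum
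\[
H=(\Lambda a\oplus\Lambda b)\oplus\Lambda\varepsilon_1\oplus\dots\oplus\Lambda\varepsilon_n,
\]
where $\varepsilon_i$ is a lift of the divisor over $p_i$. So Lemmas~\ref{lem:vanish} and \ref{lem:constr} apply to $X^{(n)}$.

\begin{lem}\label{lem:F}
For every non-zero $c\in H$ there is an admissible class $F$ which maps to zero in $H_2(X^{(n)};\zz)$ and satisfies $\lambda(c,F)\neq0$.
\end{lem}

\begin{proof}
It is enough to find an admissible $F'$ with $\lambda(c,F')\ne0$, for then $F=(1-t^2)F'$ works. If $c$ has a non-zero component in $\Lambda a\oplus\Lambda b$, then $F'=a$ or $F'=b$ will do, by \eqref{eq:lambda}.

Otherwise $c=\sum\kappa_j\varepsilon_j$ with some $\kappa_i\ne0$. Consider the pencil of curves of bidegree $(1,1)$ through $p_i$ and $\sigma(p_i)$. A general member is a smooth sphere which is not $\sigma$-invariant and misses the other centers. It meets its conjugate only at $p_i$ and $\sigma(p_i)$, and does so transversally. Its proper transform is therefore a free sphere of square zero. Let $F'$ be the class of a lift. This lift meets exactly two of the lifted divisors, once each, and they are distinct translates of $\varepsilon_i$. Hence $\lambda(c,F')=\kappa_i\lambda(\varepsilon_i,F')\ne0$.
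\end{proof}

Fix a real $\omega$-compatible $J$. Let $c\in H$ be the class of a lift of $C_J$; it is non-zero because $c\cdot c=-1$. Take $F$ from Lemma~\ref{lem:F} and the classes $\alpha_N$ from Lemma~\ref{lem:constr}.

Let $k=0$ and let $f$ represent $\alpha_1$. Suppose that $f^m_*\omega$ is joined to $\omega$ in $\RO_\xi$. Choose real compatible structures along the path, from $J$ to $f^m_*J$. Their spheres in class $E$ give an isotopy from $C_J$ to $f^m(C_J)$ in the complement of $L$. So $\tilde f^m_*c=t^{2j}c$ for some $j$, that is,
\[
(t^{2j}-1)\,c=m\,\lambda(c,F)(v_1-v_0)\in\Lambda F .
\]
Applying $\lambda(\,\cdot\,,F)$ gives $j=0$, and then $m=0$. Thus the forms $\omega_m=f^m_*\omega$ lie in distinct components of $\RO_\xi$.

Let $k\ge1$, and let $f\colon S^k\to\G$ represent a finite sum $\alpha=\sum n_N\alpha_N$. Suppose that $f_*\omega$ extends over $D^{k+1}$ in $\RO_\xi$. Extend $f_*J$ to a family of real compatible structures over the disc. Their spheres in class $E$ form an $S^2$-bundle over $D^{k+1}$ which maps to the complement of $L$. Over $s\in S^k$ the sphere is $f_s(C_J)$. By Lemma~\ref{lem:vanish} and \eqref{eq:inj}, $\sum n_N(v_N-v_0)=0$. By \eqref{eq:indep}, all $n_N$ vanish. So the $\alpha_N$ generate a free abelian subgroup of infinite rank in $\pi_k(\RO_\xi,\omega)$.

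The assertions about $\Omega_\xi$ and $\RN$ follow exactly as at the end of Section~\ref{sec:1}, from parts (1) and (4) of Lemma~\ref{lem:constr} and the fact that $\pi_k(\RN,\omega)$ is polycyclic. \qed

\end{document}
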